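\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\ISP}{ISP}
\newcommand{\ConK}{\Con_{\cK}}
\newcommand{\vk}{\vee_{\cK}}
\newcommand{\wh}{\widehat}

\begin{document}

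\title{Relative congruence modularity is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quasivariety generated by a finite set of finite algebras is relatively congruence modular if and only if every subalgebra of a product of at most three generators has a modular lattice of relative congruences. Two factors do not suffice. It follows that relative modularity is decidable, and we prove that the decision problem is $\Pi_2^p$-complete. The proof also embeds the relative congruence lattices of the finite members of such a modular quasivariety into products of submodule lattices.
\end{abstract}

\maketitle

\section{Introduction}

A quasivariety is a class of algebras defined by implications between equations. Such a class $\cK$ need not be closed under homomorphic images. Its structure theory therefore rests on the \emph{relative congruences} of its members, that is, the congruences whose quotients stay in $\cK$. For example, in the quasivariety of torsion-free Abelian groups they correspond to the pure subgroups. The relative congruences of an algebra form a lattice, and $\cK$ is \emph{relatively \textup{(}congruence\textup{)} modular} if all these lattices are modular.

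Relative congruences are in general not closed under the usual join. As a result, a quasivariety of modules can fail to be relatively modular, while the cancellative commutative monoids are relatively modular although they generate a non-modular variety.

For varieties, the recognition of modularity is well understood. By Day's theorem \cite{Day}, it is enough to inspect the free algebra on four generators. Freese and Valeriote \cite{FV} showed that it is EXPTIME-complete to decide whether a finite algebra generates a congruence modular variety, and that for an idempotent algebra one only needs to look at subalgebras of its square.

Less is known for quasivarieties. After Pigozzi's finite basis theorem for relatively distributive quasivarieties \cite{Pig}, Kearnes and McKenzie \cite{KM} developed a commutator theory for the modular case. They characterized relative modularity by a shifting lemma together with an \emph{extension principle}, which quantifies over all members of $\cK$. Dziobiak, Mar\'oti, McKenzie and Nurakunov \cite{DMMN} gave an algorithm that recognizes relative meet-semidistributivity in finitely generated quasivarieties, and Kearnes \cite{Kea} described the relatively modular quasivarieties of modules. To our knowledge, it has remained open whether relative modularity of a finitely generated quasivariety is decidable. A failure always shows up in a finite algebra, and the difficulty is to bound the size of that algebra.

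In this article we settle the question by the following test, in which factors may be repeated.

\begin{theorem}\label{T:main}
Let $\cM$ be a finite set of finite algebras of the same type. The quasivariety generated by $\cM$ is relatively modular if and only if every subalgebra of a product of at most three members of $\cM$ has a modular lattice of relative congruences.
\end{theorem}

The number three is optimal. We also determine the complexity of the problem, for algebras given by their operation tables.

\begin{theorem}\label{T:complexity}
It is decidable whether a finite set of finite algebras of finite type generates a relatively modular quasivariety. The problem is $\Pi_2^p$-complete, and it remains so for a single algebra of a suitable fixed type.
\end{theorem}

One step of our proof parallels the main idea of Bentz, Gillibert and Sequeira \cite{BGS}, who build on work of Gillibert \cite{Gil}. They extend a homomorphism defined on a subalgebra of a large power of an Abelian algebra, and use the extension to factor it through a power of bounded exponent. Our algebras need not be Abelian, but their relative congruences are controlled by certain subsets, which we call charts. Each of these has two elements or carries a module structure. A homomorphism from such a module into an injective module is a partial homomorphism on a product with arbitrarily many factors. We extend it to the whole product, split it into one summand for each factor, and add the summands one at a time. The test on three factors forces every partial sum to factor through a single member of $\cM$.

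Section~\ref{S:basics} fixes notation and draws two consequences from the test. Section~\ref{S:charts} introduces charts. In Section~\ref{S:extensions} we study which congruences of a chart extend to relative congruences, and in Section~\ref{S:factoring} we prove the factorization and Theorem~\ref{T:main}. Section~\ref{S:example} shows that two factors are not enough, and Section~\ref{S:problems} lists some problems. The appendix proves Theorem~\ref{T:complexity}. We refer to \cite{HM} for tame congruence theory and to \cite{FM} for the commutator, which we use only in Mal'cev algebras.

\section{Basic concepts}\label{S:basics}

We fix a finite set $\cM$ of finite algebras and put $\cK=\ISP(\cM)$. Let $\cK_j$ be the class of algebras that embed into a product of at most $j$ members of $\cM$.

For any algebra $\bA$ of the given type, $\ConK\bA$ is the lattice of \emph{$\cK$-congruences}, that is, of all $\alpha\in\Con\bA$ with $\bA/\alpha\in\cK$. We write $\alpha'$ for the least $\cK$-congruence containing $\alpha$. Meets in $\ConK\bA$ are intersections, and the join is $\alpha\vk\beta=(\alpha\vee\beta)'$.

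The top of a lattice does not count as meet irreducible. For finite $\bA$, let $\Mi(\bA)$ be the set of meet irreducible elements of $\ConK\bA$. If $\gamma\in\Mi(\bA)$, then $\bA/\gamma$ is \emph{relatively subdirectly irreducible}, and so lies in $\cK_1$. The upper cover of a meet irreducible element $\theta$ of a full congruence lattice is denoted by $\theta^*$.

The condition in Theorem~\ref{T:main} reads
\begin{equation}\tag{H}\label{H}
\ConK\bB\text{ is modular for every }\bB\in\cK_3.
\end{equation}
It is clearly necessary. For sufficiency we may restrict attention to finite algebras.

\begin{lemma}\label{L:finite}
If $\ConK\bB$ is modular for all finite $\bB\in\cK$, then $\cK$ is relatively modular.
\end{lemma}

\begin{proof}
Let $\bA\in\cK$, let $\alpha\le\beta$ and $\zeta$ be $\cK$-congruences, and let $(a,b)\in\beta\wedge(\alpha\vk\zeta)$. The algebra $\bA$ is the directed union of its finite subalgebras $\bB$. The union of the congruences $\alpha|_B\vk\zeta|_B$ is closed under the quasi-identities of $\cK$, so it equals $\alpha\vk\zeta$. Hence for some $\bB$ the pair $(a,b)$ lies in
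\[
\beta|_B\wedge(\alpha|_B\vk\zeta|_B)=\alpha|_B\vk(\beta\wedge\zeta)|_B\subseteq\alpha\vk(\beta\wedge\zeta).\qedhere
\]
\end{proof}

The next two lemmas are instances of the extension principle of Kearnes and McKenzie \cite{KM}. We give proofs because we need to count factors.

\begin{lemma}\label{L:SI}
Assume \eqref{H}. Then every relatively subdirectly irreducible $\bS\in\cK$ is subdirectly irreducible.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\Con\bS$ with $\alpha\wedge\beta=0$. Let $\bT\in\cK_3$ be the algebra of all triples $(x,y,z)$ with $x\mathrel\alpha y\mathrel\beta z$, and let $\eta_1,\eta_2,\eta_3$ be its projection kernels. Then $\eta_1\wedge\eta_3=0$ and $\eta_2=(\eta_1\wedge\eta_2)\vee(\eta_2\wedge\eta_3)$. The joins $\eta_1\vk\eta_2$ and $\eta_2\vk\eta_3$ are the preimages of $\alpha'$ and $\beta'$ under the middle projection. By modularity,
\[
(\eta_1\vk\eta_2)\wedge(\eta_2\vk\eta_3)
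=\eta_2\vk\bigl(\eta_1\wedge((\eta_1\wedge\eta_2)\vk\eta_3)\bigr)
=\eta_2\vk(\eta_1\wedge\eta_3)=\eta_2 .
\]
Thus $\alpha'\wedge\beta'=0$, and so $\alpha=0$ or $\beta=0$.
\end{proof}

\begin{lemma}\label{L:closure}
Assume \eqref{H}. Let $\alpha,\delta,\eta\in\Con\bA$ with $\bA/\delta,\bA/\eta\in\cK_1$. If $\alpha\wedge\eta=\delta\wedge\eta$, then $\alpha'\wedge\eta=\delta\wedge\eta$.
\end{lemma}

\begin{proof}
After factoring out $\delta\wedge\eta$, we have $\bA\in\cK_2$ and $\alpha\wedge\eta=0$. Let $\bT$ be $\alpha$, viewed as a subalgebra of $\bA^2$. The map $(x,y)\mapsto(x,y/\eta)$ is injective on $T$, so $\bT\in\cK_3$.

Let $\rho_1,\rho_2$ be the kernels of the projections of $\bT$ onto $\bA$, and let $\bar\eta$ be the preimage of $\eta$ under the first projection. Then $\rho_1\le\bar\eta$ and $\rho_2\wedge\bar\eta=0$. Modularity gives $\bar\eta\wedge(\rho_1\vk\rho_2)=\rho_1$. The left side is the preimage of $\eta\wedge\alpha'$, so $\eta\wedge\alpha'=0$.
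\end{proof}

We now recall what we need from \cite{HM}. For $X\subseteq A$, the \emph{induced algebra} $\bA|_X$ has as operations all polynomial operations of $\bA$ under which $X$ is closed. A finite algebra is \emph{E-minimal} if each of its unary polynomials is a permutation or has a constant power.

Let $\bA$ be finite and let $\alpha\prec\beta$ in $\Con\bA$. A \emph{minimal set} for $(\alpha,\beta)$ is a set $U$ that is minimal among the ranges of unary polynomials $p$ with $p(\beta)\not\subseteq\alpha$. Its \emph{traces} are the $\beta|_U$-classes that are not $\alpha|_U$-classes, and their union is its \emph{body}. The pair $(\alpha,\beta)$ has one of the types $\mathbf1,\dots,\mathbf5$, and the type does not change when $\alpha$ is factored out.

\begin{theorem}[\cite{HM}, Theorem 2.8 and Chapter 4]\label{T:TCT}
Let $U$ be a minimal set for $(\alpha,\beta)$, with body $C$, and let $N$ be a trace.
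\begin{enumerate}
\item $U=e(A)$ for an idempotent polynomial $e$. Every unary polynomial of $\bA|_U$ either maps $\beta|_U$ into $\alpha$, or permutes both $U$ and $C$.
\item Let $\alpha=0$. In type $\mathbf1$, every operation of $\bA|_N$ is constant or is a permutation applied to one variable. In type $\mathbf5$, $\bA|_N$ is polynomially equivalent to a two-element semilattice.
\item In types $\mathbf3$ and $\mathbf4$, $C=N$ and $|C|=2$.
\item In type $\mathbf2$, $\bA|_U$ has a polynomial $d$ with $d(x,x,y)=y=d(y,x,x)$ for $x\in C$ and $y\in U$, such that $y\mapsto d(a,y,b)$ permutes $U$ for all $a,b\in C$. The algebra $\bA|_C$ is Mal'cev, nilpotent and E-minimal.
\end{enumerate}
\end{theorem}

By (1), the only minimal set of an E-minimal algebra is its universe. Hence a unary polynomial of such an algebra that is not a permutation maps $\beta$ into $\alpha$ whenever $\alpha\prec\beta$.

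\section{Charts in finite algebras}\label{S:charts}

In Sections~\ref{S:charts} and \ref{S:extensions} all algebras are finite. We restrict congruences to subsets in the manner of \cite[Chapter 2]{HM}. We state the required properties as axioms, since they must be carried over to certain subdirect products.

\begin{definition}
Let $e$ be an idempotent unary polynomial of $\bA$, let $U=e(A)$, and let $P$ be the set of unary polynomials with range in $U$. For $C\subseteq U$ with $|C|\ge2$, the pair $(e,C)$ is a \emph{chart} if every $p\in P$ maps $C$ into $C$ or into $U\setminus C$. We then put $\bC=\bA|_C$, and for $\theta\in\Con\bC$ we define
\[
\wh\theta=\{(a,b)\in A^2\mid \text{for all }p\in P,\ (p(a),p(b))\in\theta\cup(U\setminus C)^2\}.
\]
We write $\nu$ for $\wh{1_C}$.
\end{definition}

Changing one variable at a time, we see that any $n$-ary polynomial with range in $U$ maps $C^n$ into $C$ or into $U\setminus C$.

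\begin{lemma}\label{L:hat}
Let $(e,C)$ be a chart, let $\theta,\psi\in\Con\bC$, and let $\alpha\in\Con\bA$.
\begin{enumerate}
\item $\wh\theta$ is a congruence, $\wh\theta|_C=\theta$, and $\wh{\theta\wedge\psi}=\wh\theta\wedge\wh\psi$.
\item $\alpha\le\nu$ if and only if $\alpha$ contains no pair from $C\times(U\setminus C)$.
\item $\alpha\le\wh\theta$ if and only if $\alpha\le\nu$ and $\alpha|_C\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\wh\theta$ is an equivalence relation preserved by all unary polynomials. Taking $p=e$ gives $\wh\theta|_C\subseteq\theta$. The reverse inclusion holds because every $p\in P$ maps $C$ into $U\setminus C$ or restricts to an operation of $\bC$. The remaining statements follow from the definition, since $e\in P$ and each $p\in P$ preserves $\alpha$.
\end{proof}

\begin{definition}
A chart $(e,C)$ is \emph{nilpotent} if the following hold.
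\begin{enumerate}
\item[(N1)] Some polynomial $d$ with range in $U$ satisfies $d(x,x,y)=y=d(y,x,x)$ for all $x\in C$ and $y\in U$.
\item[(N2)] The Mal'cev algebra $\bC$ is nilpotent and E-minimal.
\item[(N3)] If $p,q\in P$ and $pq$ permutes $C$, then $q(C)\subseteq C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:body}
Let $\gamma$ be meet irreducible in $\Con\bA$, and let $U=e(A)$ be a minimal set for $(\gamma,\gamma^*)$, with $e$ idempotent. Let $C$ be the body if the type is $\mathbf2$, and a trace otherwise. Then $(e,C)$ is a chart, $\gamma_0=\gamma|_C$ is meet irreducible in $\Con\bC$, and $\gamma=\wh{\gamma_0}$. In type $\mathbf2$ the chart is nilpotent.
\end{lemma}

\begin{proof}
A trace is a class of $\gamma^*|_U$, so it gives a chart.

Let the type be $\mathbf2$, and let $p\in P$ and $b\in C$ with $p(b)\in C$. If $p$ permutes $U$, then $p(C)=C$. Otherwise $p$ maps $\gamma^*|_U$ into $\gamma$. In that case $q(x)=d(x,p(x),p(b))$ is the identity modulo $\gamma$ on the trace containing $b$, so $q$ permutes $U$ and $C$. For $c\in C$, the permutation $y\mapsto d(c,y,p(b))$ preserves $C$ and sends $p(c)$ to $q(c)\in C$. Hence $p(c)\in C$, and $(e,C)$ is a chart.

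Conditions (N1) and (N2) are in Theorem~\ref{T:TCT}(4). If $pq$ permutes $C$, then it does not map $\gamma^*|_U$ into $\gamma$, so it permutes $U$. Then $q$ permutes $U$, and hence $C$. This is (N3).

In all types $C$ is a union of $\gamma^*|_U$-classes, so $\gamma\le\nu$. Thus $\wh{\gamma_0}$ contains $\gamma$ but not $\gamma^*$, and therefore equals $\gamma$. If $\theta>\gamma_0$, then $\wh\theta\ge\gamma^*$, and so $\theta\ge\gamma^*|_C>\gamma_0$.
\end{proof}

\begin{lemma}\label{L:types}
Assume \eqref{H}. If $\gamma\in\Mi(\bA)$, then $\gamma$ is meet irreducible in $\Con\bA$, and $(\gamma,\gamma^*)$ has type $\mathbf2$, $\mathbf3$ or $\mathbf4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:SI}, $\bS=\bA/\gamma$ has a monolith $\mu$. Suppose that $(0,\mu)$ has type $\mathbf1$ or $\mathbf5$. Let $N$ be a trace, and let $0,1$ be distinct elements of $N$, with $0\wedge1=0$ in type $\mathbf5$. Define $h\colon N^3\to N$ as follows. In type $\mathbf5$, put $h(x,y,z)=x\wedge z$. In type $\mathbf1$, let $h$ be the discriminator, which returns $z$ if $x=y$ and $x$ otherwise. By Theorem~\ref{T:TCT}(2), $h$ commutes with all operations of $\bS|_N$.

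Let $\bD\in\cK_3$ be the subalgebra of $\bS^3$ generated by the diagonal and $N^3$. Its elements are the triples $(f(\bar x),f(\bar y),f(\bar z))$, where $f$ is a polynomial of $\bS$ and $\bar x,\bar y,\bar z$ are tuples over $N$. We send such a triple to $f(\bar w)$, where $\bar w=h(\bar x,\bar y,\bar z)$ is computed coordinatewise.

To see that this is well defined, suppose that $f$ and $g$ agree at $\bar x,\bar y,\bar z$ but not at $\bar w$. It is enough to treat common tuples, as we may add dummy variables. The values $f(\bar w)$ and $g(\bar w)$ are $\mu$-related. Since $\wh{0_N}=0$ by Lemma~\ref{L:body}, some $p\in P$ maps them to distinct elements of $N$. Then $pf$ and $pg$ restrict to operations of $\bS|_N$, and so commute with $h$. This gives $pf(\bar w)=pg(\bar w)$, a contradiction. We thus obtain a homomorphism $\bD\to\bS$ extending $h$. Its kernel $\zeta$ is a $\cK$-congruence.

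Let $\alpha$ be the kernel of the projection of $\bD$ onto the first two coordinates, and $\beta$ the kernel of the third projection. As $\alpha\wedge\beta=0$, modularity gives
\[
\alpha\wedge(\beta\vk(\alpha\wedge\zeta))=\alpha\wedge\zeta .
\]
The two pairs $((x,0,0),(x,0,1))$ with $x\in\{0,1\}$ lie in $\alpha$, and they are $\beta$-related entry by entry. So if one of them lies in $\zeta$, then both do. But for either choice of $h$, exactly one of them lies in $\zeta$.
\end{proof}

We next describe a way to make two quotients of a chart independent. Let $(e,C)$ be a nilpotent chart of $\bA$, and let $\varphi_1,\varphi_2\le\nu$ be congruences with $\varphi_i|_C\ne1_C$. Let $\iota\colon\bA\to\bA/\varphi_1\times\bA/\varphi_2$ be the natural map, and put $\bar C=C/\varphi_1\times C/\varphi_2$. We denote by $\bA[\varphi_1,\varphi_2]$ the subalgebra generated by $\iota(A)\cup\bar C$, and by $\bar e$ the polynomial that acts on it as $e$ in each coordinate.

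\begin{lemma}\label{L:double}
Let $\bD=\bA[\varphi_1,\varphi_2]$.
\begin{enumerate}
\item $(\bar e,\bar C)$ is a nilpotent chart of $\bD$, and $\bD|_{\bar C}$ is polynomially equivalent to $\bC/\varphi_1\times\bC/\varphi_2$.
\item An element of $\bar e(D)$ lies in $\bar C$ as soon as one coordinate lies in the image of $C$. Moreover, $\iota$ maps $U\setminus C$ into $\bar e(D)\setminus\bar C$.
\item Let $\theta\in\Con\bC$ contain $\varphi_i|_C$, and let $\psi$ be the preimage of $\theta/\varphi_i$ under the $i$-th projection of $\bar C$. Then $\wh\psi$ is the preimage of $\wh\theta/\varphi_i$ under the $i$-th projection of $\bD$. In particular, $\bD/\wh\psi\cong\bA/\wh\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials of $\bD$ are the maps that act as $f(\bar x,\bar c_1)$ in the first coordinate and as $f(\bar x,\bar c_2)$ in the second, where $f$ is a polynomial of $\bA$ and $\bar c_1,\bar c_2$ are tuples over $C$. The elements of $\bD$ are the constant maps of this form. For polynomials with range in $\bar e(D)$ we may replace $f$ by $ef$, which maps all tuples over $C$ into $C$ or all of them into $U\setminus C$. Neither $\varphi_i$ relates $C$ to $U\setminus C$. This proves (2), the chart property, and the description of the induced algebra.

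The $i$-th components of the unary polynomials with range in $\bar e(D)$ are exactly the maps induced by members of $P$. Together with (2), this gives (3).

Condition (N1) and nilpotence hold coordinatewise. Take a central series $0=\zeta_0<\dots<\zeta_k=1$ of $\bC$. A unary polynomial $f(x,\bar c)$ of $\bC$ is a permutation if and only if, for each $j$, it maps no pair in $\zeta_{j+1}\setminus\zeta_j$ into $\zeta_j$. By the term condition, this does not depend on $\bar c$. So $f(x,\bar c_1)$ and $f(x,\bar c_2)$ are both permutations or both have constant powers. Hence $\bD|_{\bar C}$ is E-minimal.

Finally, suppose that $pq$ permutes $\bar C$, where $p$ and $q$ have range in $\bar e(D)$. Let $p_1,q_1\in P$ induce their first components. No power of $p_1q_1$ is constant on $C$, so $p_1q_1$ permutes $C$. Hence $q_1(C)\subseteq C$, and $q(\bar C)\subseteq\bar C$ by (2).
\end{proof}

\section{Extensions of congruences}\label{S:extensions}

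From now until the end of Section~\ref{S:factoring} we assume \eqref{H}. Our goal is to find congruences $\theta$ of a chart for which $\wh\theta$ is a $\cK$-congruence. In Lemmas~\ref{L:irreducible}--\ref{L:abelian}, $(e,C)$ is a nilpotent chart of an algebra $\bA$.

\begin{lemma}\label{L:irreducible}
If $\theta$ is meet irreducible in $\Con\bC$, then every congruence $\alpha>\wh\theta$ of $\bA$ contains $\theta^*$. In particular, $\bA/\wh\theta$ is subdirectly irreducible.
\end{lemma}

\begin{proof}
If $\alpha\le\nu$, then $\alpha|_C>\theta$ by Lemma~\ref{L:hat}(3). Otherwise $\alpha$ contains a pair $(b,t)$ with $b\in C$ and $t\in U\setminus C$. Put $q(x)=d(x,b,t)$. Then $q(b)=t$, and $q(x)\mathrel\alpha x$ for all $x\in C$.

Let $p\in P$. By (N3), $pq$ does not permute $C$. So it maps $C$ into $U\setminus C$, or it maps $\theta^*$ into $\theta$ by E-minimality. Thus $q(\theta^*)\subseteq\wh\theta\subseteq\alpha$, and hence $\theta^*\subseteq\alpha$.
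\end{proof}

We call $\theta\in\Con\bC$ \emph{admissible} if it is meet irreducible and $\bA/\wh\theta\in\cK$. By Lemma~\ref{L:irreducible}, we then have $\bA/\wh\theta\in\cK_1$.

\begin{lemma}\label{L:exchange}
Let $\theta_0$ be admissible, and let $\eta\in\Con\bA$ with $\bA/\eta\in\cK_1$. If $\theta\in\Con\bC$ is meet irreducible and $\theta\wedge\eta|_C=\theta_0\wedge\eta|_C\ne\eta|_C$, then $\theta$ is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:hat}(3), $\wh\theta\wedge\eta=\wh{\theta_0}\wedge\eta$. Lemma~\ref{L:closure} then gives $(\wh\theta)'\wedge\eta\le\wh\theta$. As $\eta|_C\not\le\theta$ and $\Con\bC$ is modular, we have $\theta^*=\theta\vee(\theta^*\wedge\eta|_C)$. So some pair in $\theta^*\wedge\eta|_C$ lies outside $\theta$, and this pair is not in $(\wh\theta)'$. By Lemma~\ref{L:irreducible}, $(\wh\theta)'=\wh\theta$.
\end{proof}

\begin{lemma}\label{L:comaximal}
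Let $\theta_1,\theta_2\in\Con\bC$ be meet irreducible, with $\theta_1\vee\theta_2=1$.
\begin{enumerate}
\item There is a meet irreducible $\xi$ with $\xi\wedge\theta_1=\xi\wedge\theta_2=\theta_1\wedge\theta_2$.
\item Suppose that $\theta_1$ is admissible, and that some $\eta\in\Con\bA$ satisfies $\bA/\eta\in\cK_1$, $\eta|_C\le\theta_2$ and $\theta_1\vee\eta|_C=1$. Then $\theta_2$ and every $\xi$ as in \textup{(1)} are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\omega=\theta_1\wedge\theta_2$, so that $\bC/\omega\cong\bC/\theta_1\times\bC/\theta_2$. The interval $[\omega,\theta_2]$ has a unique atom $\lambda_1$, and $[\omega,\theta_1]$ has a unique atom $\lambda_2$. Choose $(u,v)\in\lambda_1\vee\lambda_2$ whose entries differ in both direct factors. Let $\lambda_3$ be the congruence generated by $\omega$ and $(u,v)$.

Since $\bC$ is Mal'cev, every pair in $\lambda_3$ has the form $(p(u),p(v))$ modulo $\omega$, for a unary polynomial $p$. If $p$ is not a permutation, then it maps $\lambda_1\vee\lambda_2$ into $\omega$. If $p$ is a permutation, then $(p(u),p(v))$ lies in neither $\lambda_1$ nor $\lambda_2$. Hence $\lambda_3\wedge\lambda_1=\lambda_3\wedge\lambda_2=\omega$, and modularity gives $\lambda_3\vee\lambda_2=\lambda_1\vee\lambda_2$.

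Let $\xi\ge\lambda_3$ be maximal with $\lambda_1\not\le\xi$. Then $\xi$ is meet irreducible and $\lambda_2\not\le\xi$. Therefore $\xi\wedge\theta_2=\xi\wedge\theta_1=\omega$.

(2) We have $\xi\wedge\eta|_C=\theta_1\wedge\eta|_C\ne\eta|_C$, so $\xi$ is admissible by Lemma~\ref{L:exchange}. We also have $\theta_2\wedge\theta_1=\xi\wedge\theta_1\ne\theta_1$. A second application of that lemma, with $\xi$ and $\wh{\theta_1}$ in place of $\theta_0$ and $\eta$, shows that $\theta_2$ is admissible.
\end{proof}

\begin{lemma}\label{L:onefactor}
Suppose that $\bC$ has an admissible congruence. If $\eta\le\nu$ and $\bA/\eta\in\cK_1$, then every meet irreducible $\theta\ge\eta|_C$ is admissible.
\end{lemma}

\begin{proof}
Let $\theta_0$ be admissible and put $\bD=\bA[\wh{\theta_0},\eta]$. Let $\theta_1$ be the kernel of the first projection of $\bar C$, and let $\theta_2$ be the preimage of $\theta/\eta$ under the second. By Lemma~\ref{L:double}(3), $\theta_1$ is admissible. Lemma~\ref{L:comaximal}(2), applied with the kernel of the projection $\bD\to\bA/\eta$, shows that $\theta_2$ is admissible. Hence $\bA/\wh\theta\cong\bD/\wh{\theta_2}\in\cK$.
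\end{proof}

The following argument is a local form of the construction of large subdirectly irreducible algebras in \cite[Chapter 10]{FM}.

\begin{lemma}\label{L:abelian}
If $\theta$ is admissible, then $\bC/\theta$ is Abelian.
\end{lemma}

\begin{proof}
The size of $C/\theta$ is bounded by the size of the largest member of $\cM$. So if the lemma fails, we can choose $\bA$, the chart and $\theta$ such that $\bC_0=\bC/\theta$ is non-Abelian and as large as possible.

The algebra $\bA[\wh\theta,\wh\theta]$ has a nilpotent chart $\bC_0^2$, whose projection kernels $\theta_1,\theta_2$ are admissible. By Lemma~\ref{L:comaximal}, with $\eta=\wh{\theta_2}$, there is an admissible $\xi$ with $\xi\wedge\theta_1=\xi\wedge\theta_2=0$. Each $\theta_2$-class has $|C_0|$ elements and maps injectively into $C_0^2/\xi$.

If $|C_0^2/\xi|=|C_0|$, then $\xi\vee\theta_2=1$, and so $[\theta_1,\theta_1]\le[\theta_1,\xi]\vee[\theta_1,\theta_2]=0$. If $|C_0^2/\xi|>|C_0|$, then $\bC_0^2/\xi$ is Abelian by maximality, and so $[\theta_1,\theta_1]\le\xi\wedge\theta_1=0$. The second projection maps $\theta_1$ onto the total congruence of $\bC_0$. Thus $\bC_0$ is Abelian in both cases, a contradiction.
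\end{proof}

Now let $\bA\in\cK$ and $\gamma\in\Mi(\bA)$. Lemmas~\ref{L:body} and \ref{L:types} provide a chart whose set $C$ is the body of a minimal set for $(\gamma,\gamma^*)$. We fix one and call it the \emph{chart of $\gamma$}. In types $\mathbf3$ and $\mathbf4$ we have $|C|=2$ and $\gamma=\wh{0_C}$. In type $\mathbf2$ the chart is nilpotent and $\gamma|_C$ is admissible.

\begin{lemma}\label{L:tail}
Let $(e,C)$ be the chart of $\gamma\in\Mi(\bA)$. Every $\cK$-congruence $\eta\not\le\nu$ contains $C^2$.
\end{lemma}

\begin{proof}
As $\eta$ is a meet of members of $\Mi(\bA)$, none of which is below $\nu$, we may assume that $\eta\in\Mi(\bA)$. Let $\theta=0_C$ in types $\mathbf3$ and $\mathbf4$, and let $\theta$ be any admissible congruence in type $\mathbf2$. Put $\delta=\wh\theta$. In all cases $\bA/\delta\in\cK_1$, and every congruence properly above $\delta$ contains $\theta^*$.

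We claim that $\eta|_C\not\le\theta$. Otherwise $\nu\wedge\eta=\delta\wedge\eta$ by Lemma~\ref{L:hat}(3), and so $\nu'\wedge\eta=\delta\wedge\eta$ by Lemma~\ref{L:closure}. Since $\bA/(\delta\wedge\eta)\in\cK_2$, modularity gives $\nu'\wedge(\delta\vk\eta)=\delta$. But $\eta\not\le\delta$, so both $\nu'$ and $\delta\vk\eta$ contain $\theta^*$. This contradiction proves the claim, and settles types $\mathbf3$ and $\mathbf4$.

In type $\mathbf2$, the claim says that no admissible congruence contains $\eta|_C$. By Lemma~\ref{L:onefactor}, all meet irreducible congruences above $\gamma|_C$ are admissible. Hence $\gamma|_C\vee\eta|_C=1$. If $\eta|_C\ne1$, choose a meet irreducible $\theta_2\ge\eta|_C$. It is admissible by Lemma~\ref{L:comaximal}(2) with $\theta_1=\gamma|_C$, which contradicts the claim.
\end{proof}

\section{Factoring homomorphisms of charts}\label{S:factoring}

So far we have handled one factor of a subdirect product at a time. We now pass to arbitrarily many factors, by an extension and factorization argument reminiscent of \cite{BGS}.

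Suppose that $(e,C)$ is a nilpotent chart and that $\bC$ is Abelian. Then $\bC$ is polynomially equivalent to a faithful module over a finite ring $\bR$, and we identify its congruences with submodules. By E-minimality every element of $\bR$ is invertible or nilpotent, so $\bR$ is local. Let $\bE$ be the injective hull of the unique simple $\bR$-module. A nonzero finite module embeds into $\bE$ if and only if it has a unique minimal submodule. Hence the meet irreducible submodules of a finite module are exactly the kernels of its nonzero homomorphisms into $\bE$.

\begin{lemma}\label{L:sum}
Let $f_1,f_2\colon\bC\to\bE$ be module homomorphisms with admissible kernels. Then $f_1+f_2$ is zero or has an admissible kernel.
\end{lemma}

\begin{proof}
Let $\kappa_i=\ker f_i$ and $\bD=\bA[\wh{\kappa_1},\wh{\kappa_2}]$. The chart of $\bD$ is the module $\bC/\kappa_1\oplus\bC/\kappa_2$, and its projection kernels $\theta_1,\theta_2$ are admissible. Let $\xi$ be the kernel of the homomorphism
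\[
(x/\kappa_1,\,y/\kappa_2)\mapsto f_1(x)+f_2(y).
\]
Then $\xi$ is meet irreducible and meets both summands trivially. By Lemma~\ref{L:comaximal}(2), with $\wh{\theta_2}$ in the role of $\eta$, it is admissible. So $\bD/\wh\xi\in\cK_1$.

Let $\eta$ be the kernel of the composite $\bA\to\bD\to\bD/\wh\xi$. Then $\bA/\eta\in\cK_1$ and $\eta|_C=\ker(f_1+f_2)$. Moreover, $\eta\le\nu$ by Lemmas~\ref{L:double}(2) and \ref{L:hat}(2). The result follows from Lemma~\ref{L:onefactor}.
\end{proof}

\begin{theorem}\label{T:factor}
Let $\bA\in\cK$ be finite, and let $(e,C)$ be the chart of some $\gamma\in\Mi(\bA)$ of type $\mathbf2$. Then $\bC$ is Abelian, and every meet irreducible congruence of $\bC$ is admissible. In particular, every homomorphism $\bC\to\bE$ factors through the restriction of a homomorphism from $\bA$ to a single member of $\cM$.
\end{theorem}

\begin{proof}
Let $\eta_1,\dots,\eta_n$ be the members of $\Mi(\bA)$ below $\nu$. All other members contain $C^2$ by Lemma~\ref{L:tail}, and the meet of $\Mi(\bA)$ is $0$. Hence $\bC$ embeds into $\bC/\eta_1\times\dots\times\bC/\eta_n$.

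By Lemma~\ref{L:onefactor}, every meet irreducible congruence above some $\eta_j|_C$ is admissible. By Lemma~\ref{L:abelian}, each $\bC/\eta_j$ is then a subdirect product of Abelian algebras. So $\bC$ is Abelian.

Let $f\colon\bC\to\bE$ be a nonzero homomorphism, and view it as a partial homomorphism on $\bC/\eta_1\oplus\dots\oplus\bC/\eta_n$. As $\bE$ is injective, $f$ extends to the whole direct sum. Hence $f=f_1+\dots+f_n$, where $f_j\colon\bC\to\bE$ vanishes on $\eta_j|_C$. Each $f_j$ is zero or has an admissible kernel. By Lemma~\ref{L:sum} and induction, the same holds for every partial sum. Therefore $\ker f$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume \eqref{H} and let $\bA\in\cK$ be finite. For $\gamma\in\Mi(\bA)$, let $\bC_\gamma$ be the algebra induced on the chart of $\gamma$. We show that restriction is a lattice embedding
\begin{equation}\label{E:embedding}
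\ConK\bA\longrightarrow\prod_{\gamma\in\Mi(\bA)}\Con\bC_\gamma .
\end{equation}
Each $\bC_\gamma$ has two elements or is polynomially equivalent to a module, so the right side is modular. The theorem then follows from Lemma~\ref{L:finite}.

Meets are clearly preserved. For joins, fix $\gamma$ with chart $(e,C)$. Let $\alpha,\beta\in\ConK\bA$ and put $\theta=\alpha|_C\vee\beta|_C$. We must show that $(\alpha\vk\beta)|_C\le\theta$, and we may assume that $\theta\ne1_C$. Then $\alpha,\beta\le\nu$ by Lemma~\ref{L:tail}, and hence $\alpha,\beta\le\wh\theta$. In types $\mathbf3$ and $\mathbf4$ we have $\wh\theta=\gamma$. In type $\mathbf2$, Theorem~\ref{T:factor} shows that $\theta$ is a meet of admissible congruences. In either case $\wh\theta$ is a $\cK$-congruence. So $\alpha\vk\beta\le\wh\theta$, as required.

For injectivity, let $\alpha\not\le\beta$ in $\ConK\bA$. Choose $\gamma\in\Mi(\bA)$ above $\beta$ but not above $\alpha$, and let $(e,C)$ be its chart. If $\alpha|_C\le\gamma|_C$, then $\alpha\le\nu$ by Lemma~\ref{L:tail}, and so $\alpha\le\wh{\gamma|_C}=\gamma$, which is false. Hence $\alpha|_C\not\le\beta|_C$.
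\end{proof}

The two-element lattice is the submodule lattice of a field, so \eqref{E:embedding} also gives the following.

\begin{corollary}
Let $\cK$ be a finitely generated, relatively modular quasivariety. For every finite $\bA\in\cK$, the lattice $\ConK\bA$ embeds into a finite product of submodule lattices of finite modules over local rings.
\end{corollary}

\section{Example}\label{S:example}

We show that three cannot be replaced by two in Theorem~\ref{T:main}. Let $\bR=\mathbb F_2[x,y]/(x,y)^2$. Let $\cM$ consist of the four-element $\bR$-modules $\bM_1=\bR/(y)$ and $\bM_2=\bR/(x)$. In $\bM_1\oplus\bM_2$, put $s_1=(x,0)$ and $s_2=(0,y)$. These two elements span the socle. Let $L=\{0,s_1+s_2\}$.

Every homomorphism $\bM_1\oplus\bM_2\to\bM_1$ kills $s_2$, since $y$ annihilates $\bM_1$. Likewise, every homomorphism to $\bM_2$ kills $s_1$. So $L'$ contains $s_1$, although $L\cap(M_1\oplus0)=0$. By Lemma~\ref{L:closure}, $\cK$ is not relatively modular.

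On the other hand, $\ConK\bB$ is modular for every $\bB\in\cK_2$. A finite module annihilated by $y$ is a direct sum of copies of $\bM_1$ and of its socle, so it lies in $\cK$. Symmetrically, so does a finite module annihilated by $x$. Thus for $\bB\le\bM_i^2$, all congruences are $\cK$-congruences.

Now let $\bB\le\bM_1\oplus\bM_2$ and let $X$ be a submodule of $\bB$. If $X$ contains $s_1$ or $s_2$, then $\bB/X$ is annihilated by $x$ or by $y$, and so lies in $\cK$. Multiplying by $x$ and $y$, we see that the only submodules containing neither element are $0$ and $L$. So $L$ is the only submodule that can fail to be a $\cK$-congruence. It is an atom, and every larger submodule contains the socle of $\bM_1\oplus\bM_2$. Hence $L$ is neither a join nor a meet of two other submodules. It follows that $\ConK\bB$ is a sublattice of the modular lattice $\Con\bB$.

\section{Problems}\label{S:problems}

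We end with some questions that our arguments leave open.

\begin{problem}
Is it decidable whether a finitely generated quasivariety satisfies the extension principle $(\alpha\wedge\beta)'=\alpha'\wedge\beta'$?
\end{problem}

Without modularity, minimal sets of type $\mathbf1$ can occur, and they carry no module structure.

\begin{problem}
If $\cM$ consists of a single algebra $\bM$, is it enough to test the subalgebras of $\bM^2$?
\end{problem}

\begin{problem}
What is the complexity of recognizing relative modularity for quasivarieties generated by a finite idempotent algebra?
\end{problem}

\section{Appendix: The complexity of the test}

\begin{proof}[Proof of Theorem~\ref{T:complexity}]
By Theorem~\ref{T:main}, $\cK$ fails to be relatively modular if and only if some $\bB\in\cK_3$ has $\cK$-congruences $\alpha<\beta$ and $\zeta$ with $\beta\wedge\zeta\le\alpha$ and $\beta\le\alpha\vk\zeta$. The tables of $\bB$ have polynomial size. We can guess $\bB$ and the three congruences, together with homomorphisms into members of $\cM$ which certify that they are $\cK$-congruences. The condition $\beta\le\alpha\vk\zeta$ says that every homomorphism from $\bB$ to a member of $\cM$ that collapses $\alpha$ and $\zeta$ also collapses $\beta$. So failure is a $\Sigma_2^p$ property, and our problem lies in $\Pi_2^p$.

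For hardness, consider sentences
\[
\Phi=\forall x_1\dots x_a\,\exists\bar y\,(c_1\wedge\dots\wedge c_b),
\]
where $a,b\ge1$ and each $c_j$ is a nonempty clause with at most three variables. Deciding the truth of such sentences is $\Pi_2^p$-complete \cite{Sto,Wra}.

We define disjoint sets $G$ and $H$, each divided into layers $1,\dots,a+b$. For $i\le a$, layer $i$ of either set consists of the two partial assignments $x_i\mapsto0$ and $x_i\mapsto1$. Layer $a+j$ of $G$ is a single point. Layer $a+j$ of $H$ consists of the assignments to the variables of $c_j$ that satisfy $c_j$. Both sets carry three binary relations:
\begin{itemize}
\item $\rho_1(u,v)$ says that $u$ lies in a lower layer than $v$.
\item $\rho_2(u,v)$ says that $u$ is the element $x_i\mapsto1$ of some layer $i\le a$.
\item $\rho_3(u,v)$ says that $u$ and $v$ lie in different layers and, in the case of $H$, that they agree on their common variables.
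\end{itemize}

Call $S\subseteq G$ \emph{consistent} if it meets each layer at most once. The maximal consistent sets correspond to the assignments to $x_1,\dots,x_a$. An embedding of such a set into $H$, as an induced substructure, preserves layers and fixes the assignment. It therefore amounts to a choice of pairwise compatible satisfying assignments for the clauses, all compatible with the given assignment. Hence $\Phi$ is true if and only if every consistent $S$ with $|S|\ge2$ embeds into $H$.

Let $Q=G\times\{0,1\}$. We define an algebra $\bM$ on $H\cup Q$ with the following six operations.
\begin{itemize}
\item The ternary operation $t$ is the coordinatewise discriminator on $Q^3$, and is the discriminator on all other triples.
\item The unary operation $n$ fixes $H$ pointwise and maps $(u,i)$ to $(u,1-i)$.
\item For $k=1,2,3$, the value of $f_k(u,v,x,y)$ on $H^4$ is $x$ if $\rho_k(u,v)$, and $y$ otherwise. On $Q^4$ the first coordinate is computed by the same rule, and the second coordinate is that of $x$. On all other tuples the value is $x$.
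\item The value of $g(u,v,x,y,z)$ is the discriminator of $x,y,z$ if exactly one of $u,v$ lies in $H$, or if $u,v\in Q$ have distinct first coordinates in the same layer. Otherwise it is $x$.
\end{itemize}
The algebra $\bM$ can be built from $\Phi$ in polynomial time. Put $\cK=\ISP(\bM)$. Since $t$ is a Pixley operation, all congruence lattices in $\cK$ are distributive.

We claim that $\cK$ is relatively modular if and only if its relatively subdirectly irreducible members are subdirectly irreducible. One direction is Lemma~\ref{L:SI}. For the other, let $\bA\in\cK$ be finite. Each $\gamma\in\Mi(\bA)$ is then meet irreducible in the distributive lattice $\Con\bA$, and hence meet prime. So $\alpha\mapsto\{\gamma\in\Mi(\bA)\mid\alpha\not\le\gamma\}$ embeds $\ConK\bA$ into a lattice of sets, and Lemma~\ref{L:finite} applies.

A subalgebra of $\bM$ has the discriminator as a polynomial, and so is simple or trivial, unless it is $S\times\{0,1\}$ for a consistent $S$ with $|S|\ge2$. Such a subalgebra is a direct product $\bS\times\bZ$ of two simple algebras, where $n$ is the identity on $\bS$ and a transposition on $\bZ$. It is not subdirectly irreducible, and it has exactly four congruences. The algebra $\bZ$ embeds into $\bM$. So $\bS\times\bZ$ is relatively subdirectly irreducible if and only if $\bS\notin\cK$.

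Finally, the simple algebra $\bS$ lies in $\cK$ if and only if it embeds into $\bM$. The operation $n$ forces the image into $H$. As $|S|\ge2$, an injective map $S\to H$ is a homomorphism exactly when it preserves and reflects $\rho_1,\rho_2,\rho_3$. Therefore $\cK$ is relatively modular if and only if $\Phi$ is true.
\end{proof}

\end{document}
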